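\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Cert}{C}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\CIS}{\mathrm{CIS}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Optimal Alon-Saks-Seymour Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pabbaraju (2026) constructed unambiguous DNFs of width $O(n)$ and $0$-certificate complexity $\Omega(n^2)$, lifted them with a three-bit gadget, and deduced that a graph on $2^{\Theta(n^2)}$ vertices can have biclique partition number $2^{O(n)}$ and chromatic number $2^{\Omega(n^2)}$. We give short, self-contained proofs of these three results. The spectral analysis that makes up most of the original argument is replaced by one induction of Sauer-Shelah type on subsets of $\{-1,0,1\}^N$. The induction is valid for every Boolean function, and it bounds the chromatic number directly, without passing through communication complexity. It also shows that a constant-sized gadget suffices for every function of linear $0$-certificate complexity.
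\end{abstract}

\section{Introduction}
\label{sec:intro}

The results we reprove all start from one question about Boolean formulas, so we state that question first.

\paragraph{Unambiguous DNFs.} A DNF is a disjunction of \emph{terms}, each a conjunction of literals. Its \emph{width} is the largest number of literals in a term, and it is \emph{unambiguous} if no input satisfies two terms. We write $\UC_1(f)$ for the least width of an unambiguous DNF computing $f:\{0,1\}^N\to\{0,1\}$. For $z\in f^{-1}(0)$, we write $\Cert_0(f,z)$ for the least number of bits of $z$ that force $f$ to be $0$. The maximum over $z$ is the \emph{$0$-certificate complexity} $\Cert_0(f)$. Every $f$ satisfies $\Cert_0(f)\le\UC_1(f)^2$ (see \citealp{Goos15}), and \citet{BBGJK} studied how close one can come to this bound.

\paragraph{Puzzle I.} For which $\alpha$ can $\Cert_0(f)$ grow like $\UC_1(f)^{\alpha}$?

\subsection{Optimal Solution to Puzzle I}

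\citet{BBGJK} reached $\alpha=2$ up to polylogarithmic factors, and \citet{Pab26} removed those factors. We prove the latter result in the following form.

\begin{restatable}[Unambiguous DNFs]{theorem}{ThmDNF}
\label{thm:dnf}
For every $n\ge1$ there is a function $f:\{0,1\}^{n^2}\to\{0,1\}$ with $f(0^{n^2})=0$,
\[
\UC_1(f)\le 24n,\qquad\text{and}\qquad \Cert_0(f,0^{n^2})>\tfrac34n^2 .
\]
\end{restatable}

In our proof, randomness serves only to bring the number of variables down to $n^2$. With $O(n^3)$ variables, the quadratic separation is explicit and follows by inspection.

\subsection{Application: Alon-Saks-Seymour and Clique versus Independent Set}

Let $\chi(G)$ be the chromatic number of a graph $G$, and let $\bp(G)$ be the least number of bicliques (complete bipartite graphs) that partition its edges. Alon, Saks and Seymour conjectured that $\chi(G)\le\bp(G)+1$. The first counterexample is due to \citet{HS12}. The gap was made superpolynomial by \citet{Goos15}, and was widened by \citet{BHT17} and \citet{BBGJK}. Finally, \citet{Pab26} matched the upper bound $\chi(G)\le\exp(O(\log^2\bp(G)))$ \citep{MV09,Fox26}.

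These superpolynomial gaps come from \emph{lifting} a solution of Puzzle I. Given a gadget $g:X\times Y\to\{0,1\}$, write $g^N(x,y)=(g(x_u,y_u))_{u\in[N]}$, and view $f\circ g^N$ as a matrix indexed by $X^N\times Y^N$. Let $\Cov_0(f\circ g^N)$ be the least number of all-zero rectangles that cover its $0$-entries. The general lifting theorem of \citet{GLMWZ16} uses a gadget on $\Theta(\log N)$ bits, which costs a doubly logarithmic factor in the exponent of the final bound. The hardest step in \citet{Pab26} is to show that three bits are enough for the particular DNF built there. We obtain this from a statement that assumes nothing about the structure of $f$.

\begin{restatable}[Constant-gadget Lifting]{theorem}{ThmLift}
\label{thm:lifting}
Define $g:\{0,1\}^3\times\{0,1\}^3\to\{0,1\}$ by $g(x,y)=x_0\oplus(x_1y_1\vee x_2y_2)$. Every $f:\{0,1\}^N\to\{0,1\}$ with $\Cert_0(f)\ge N/2$ satisfies
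\[
\Cov_0(f\circ g^N)\ge e^{N/162}.
\]
\end{restatable}

The hypothesis holds with $N=n^2$ both for the DNF of Theorem~\ref{thm:dnf} and for the original DNF of \citet{Pab26}. So Theorem~\ref{thm:lifting} contains Theorem~2 of that paper, which asserts that some three-bit gadget gives $\log\Cov_0=\Omega(n^2)$. Our gadget differs from the cyclic one used there.

The main result is the optimal separation itself, including the optimal number of vertices.

\begin{restatable}[Optimal Refutation of Alon-Saks-Seymour]{theorem}{ThmASS}
\label{thm:ass}
For every $n\ge1$ there is a graph $G$ on $3^{n^2}$ vertices with
\[
\bp(G)\le 18^{24n}\qquad\text{and}\qquad\chi(G)\ge e^{n^2/72}.
\]
In particular, $\chi(G)\ge\exp(\Omega(\log^2\bp(G)))$ for an infinite family of graphs.
\end{restatable}

In the Clique versus Independent Set problem $\CIS_H$, one player holds a clique of a fixed $m$-vertex graph $H$, the other holds an independent set, and the output is $1$ if the two sets meet. Its co-nondeterministic complexity $\log\Cov_0(\CIS_H)$ is $O(\log^2m)$ \citep{Yan91}. A standard reduction turns Theorem~\ref{thm:ass} into a matching lower bound.

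\begin{corollary}[Clique versus Independent Set]
\label{cor:cis}
For infinitely many $m$, some graph $H$ on $m$ vertices has $\log\Cov_0(\CIS_H)=\Omega(\log^2m)$.
\end{corollary}

The applications in \citet{Pab26} that use only the statements of these theorems carry over unchanged. The separation proved there between certificate complexity and approximate degree needs a further construction, which we do not revisit.

\section{Overview of Techniques}
\label{sec:overview}

Throughout, a Boolean string is identified with the set of positions of its ones. A set $I\subseteq[N]$ is \emph{null} for $f$ if $f(S)=0$ for every $S\subseteq I$. This says that the zeros outside $I$ force $f=0$. Hence, if $f(\emptyset)=0$,
\begin{equation}
\label{eq:null}
\Cert_0(f,\emptyset)=N-\max\{|I| : I\text{ is null for }f\}.
\end{equation}
All our lower bounds on graphs and matrices go through one quantity:
\[
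\nu(f):=\Pr[I\text{ is null for }f],\quad\text{where $I$ contains each element independently with probability }\tfrac13 .
\]

\paragraph{Unambiguous DNFs.} The variables form $n$ blocks. Every two blocks race to show a $1$, and a block wins if it comes first in all its races within total time $O(n)$. The idea of comparing first hits is that of \citet{Pab26}. Our random table is the one used in the variant of \citet{AIK26}. A time budget inside the definition of the function appears in \citet{BK26}, whose explicit function has $\UC_1=O(n\log n)$ and $\Cert_0=\Omega(n^2)$. Our explicit DNF can be viewed as theirs with the athletes' labels and proposal cards removed, which also removes the logarithm. Section~\ref{sec:dnf} is thus a streamlining of known constructions. Its outcome is a DNF whose null sets all have density below $1/4$, so that $\nu(f)=2^{-\Omega(n^2)}$.

\paragraph{Constant-gadget Lifting.} The main simplification is here. The proof in \citet{Pab26}, the only earlier proof of Theorem~\ref{thm:ass} that we know, has five steps after the DNF is built. It forms a weighted sum of Kronecker products, bounds independent sets by the least eigenvalue, diagonalizes the matrix, estimates elementary symmetric polynomials from both sides, and applies a reduction from \citet{CHHH23} to obtain a graph.

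We keep its starting point, which is to show that a rectangle covers few diagonal entries, and then argue by induction. Suppose that $f$ rejects the set of positions where $a$ and $b$ have opposite signs, for all $a,b$ in some $A\subseteq\{-1,0,1\}^N$. We show that $A$ has density at most $\nu(f)$. Deleting the last coordinate produces three sets of total size at least $|A|$. For two of them the last input bit of $f$ is held at $0$, and for the third it can take either value. This is where the probability $1/3$ comes from.

The induction combines two classical arguments. The first two sets are as in the bound of \citet{KW15} for unique disjointness, which corresponds to the function $f$ that accepts exactly the singletons. The third set is the intersection from the usual proof of the Sauer-Shelah lemma \citep{Sauer72,Shelah72}, in the counting form of \citet{Pajor85}. We have not seen the combined statement elsewhere.

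\paragraph{Alon-Saks-Seymour.} As in \citet{HS12}, the vertices of our graph are strings, and adjacency is a Boolean function of a coordinatewise comparison. The sets $A$ above are exactly its independent sets, and the terms of the DNF give its biclique partition. Theorem~\ref{thm:ass} therefore needs only Theorem~\ref{thm:dnf} and Lemma~\ref{lem:count}.

The one nontrivial outside fact we use is the inequality of \citet{Hoeffding63}: for $\varepsilon>0$,
\begin{equation}
\label{eq:hoeffding}
\Pr[\Bin(N,p)\le(p-\varepsilon)N]\le e^{-2\varepsilon^2N}.
\end{equation}

\section{Optimal Unambiguous DNF Separation}
\label{sec:dnf}

\ThmDNF*

\begin{proof}
Let $L=12n$, and consider any table $\tau:[n]\times[L]\to[m]$. For $S\subseteq[m]$, let $t_j(S)$ be the least $t$ with $\tau(j,t)\in S$, or $\infty$ if there is none. Call $S$ \emph{fast} if $\sum_{j=1}^n t_j(S)\le L$. An input consists of $n$ blocks $S_1,\dots,S_n\subseteq[m]$. Block $i$ \emph{wins} if
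\[
S_i\text{ is fast}\qquad\text{and}\qquad t_j(S_i)<t_i(S_j)\ \text{ for all }j\ne i,
\]
and $f=1$ if some block wins. The empty set is not fast, so $f(\emptyset)=0$.

\paragraph{Width and unambiguity.} Fix $i$ and positive integers $r_1,\dots,r_n$ with sum at most $L$. The statement ``block $i$ wins, and $t_j(S_i)=r_j$ for all $j$'' is the conjunction of the literals
\[
\tau(j,r_j)\in S_i,\qquad \tau(j,t)\notin S_i\ \ (t<r_j),\qquad \tau(i,t)\notin S_j\ \ (t\le r_j,\ j\ne i),
\]
taken over all $j$. There are at most $2L$ of them. Two blocks cannot both win, so each $1$-input satisfies exactly one of these conjunctions. Thus $\UC_1(f)\le 2L=24n$.

\paragraph{Null sets.} If $I=(I_1,\dots,I_n)$ is null, then no $I_i$ is fast. Otherwise block $i$ would win on the input that has $S_i=I_i$ and all other blocks empty.

\paragraph{Choosing the table.} Take $m=n$, and choose the entries of $\tau$ independently and uniformly. Fix $S\subseteq[n]$ of density $p\ge1/4$. Read the rows in turn, leaving each row at its first entry in $S$. The entries read are independent trials with success probability $p$, and $S$ is fast exactly when the $n$th success comes within $L$ trials. By Markov's inequality, with $B\sim\Bin(L,p)$,
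\begin{equation}
\label{eq:wait}
\Pr[S\text{ is not fast}]=\Pr[B<n]\le2^n\,\E[2^{-B}]\le2^n(7/8)^{12n}<2^{-n}.
\end{equation}
By a union bound, some table makes every set of size at least $n/4$ fast. For this table, every null set has fewer than $n/4$ elements in each block, and \eqref{eq:null} gives $\Cert_0(f,\emptyset)>\frac34n^2$.
\end{proof}

\begin{remark}[An explicit DNF]
\label{rem:explicit}
To solve Puzzle I, the last step can be skipped. Let $m=nL$ and let $\tau$ be a bijection. A set that omits at most $L-n$ elements is fast, because each omitted element delays at most one row by one step. So $\UC_1(f)\le24n$ and $\Cert_0(f)>n(L-n)=11n^2$, on $12n^3$ variables.
\end{remark}

\section{Constant-gadget Lifting}
\label{sec:lifting}

\subsection{Counting Lemma}

Let $\Sigma=\{-1,0,1\}$, and let $\gamma:\Sigma\times\Sigma\to\{0,1\}$ be a gadget with
\begin{equation}
\label{eq:gadget}
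\gamma(1,-1)=1,\qquad\qquad \gamma(s,t)=0\ \text{ whenever }st\ge0 .
\end{equation}
Only $\gamma(-1,1)$ is left free. We will set it to $0$ for Theorem~\ref{thm:lifting} and to $1$ for Theorem~\ref{thm:ass}. Say that $A\subseteq\Sigma^N$ \emph{avoids} $f$ if $f(\gamma^N(a,b))=0$ for all $a,b\in A$, including $a=b$.

\begin{lemma}[Counting]
\label{lem:count}
If $A\subseteq\Sigma^N$ avoids $f:\{0,1\}^N\to\{0,1\}$, then $|A|\le3^N\nu(f)$.
\end{lemma}

\begin{proof}
We induct on $N$. For $N=0$, either $f=0$ and $\nu(f)=1\ge|A|$, or $f=1$ and $A$ is empty.

For $N\ge1$, let $f_0$ and $f_1$ be obtained by fixing the last input bit of $f$. For $I\subseteq[N-1]$, the set $I$ is null for $f$ if and only if it is null for $f_0$. The set $I\cup\{N\}$ is null for $f$ if and only if $I$ is null for $f_0\vee f_1$. Hence
\[
3\nu(f)=2\nu(f_0)+\nu(f_0\vee f_1).
\]
Let $A_s=\{a\in\Sigma^{N-1}:(a,s)\in A\}$ for $s\in\Sigma$. Then
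\[
|A|=|A_{-1}|+|A_0|+|A_1|\le|A_0\cup A_1|+|A_0\cup A_{-1}|+|A_1\cap A_{-1}|.
\]
Indeed, a string in at least one of the sets $A_s$ lies in one of the unions, a string in at least two lies in both unions, and a string in all three also lies in the intersection.

Both unions avoid $f_0$, because $\gamma$ vanishes on $\{0,1\}^2$ and on $\{0,-1\}^2$. The intersection avoids $f_0$, being a subset of the unions. It also avoids $f_1$: if $a,b\in A_1\cap A_{-1}$, then $(a,1)$ and $(b,-1)$ are in $A$, and $\gamma(1,-1)=1$. So the intersection avoids $f_0\vee f_1$, and by induction
\[
|A|\le3^{N-1}\bigl(2\nu(f_0)+\nu(f_0\vee f_1)\bigr)=3^N\nu(f).\qedhere
\]
\end{proof}

\subsection{From Counting to a Communication Lower Bound}

\ThmLift*

\begin{proof}
We first show that every $F:\{0,1\}^M\to\{0,1\}$ with $F(\emptyset)=0$ satisfies
\begin{equation}
\label{eq:and}
\Cov_0(F\circ\AND^M)\ge1/\nu(F),
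\end{equation}
where $F\circ\AND^M$ is the matrix $(x,y)\mapsto F(x\cap y)$. For $a\in\Sigma^M$, let $a^+$ and $a^-$ be the sets of positions where $a$ equals $1$ and $-1$. The $3^M$ pairs $(a^+,a^-)$ are $0$-entries. An all-zero rectangle that contains $(a^+,a^-)$ and $(b^+,b^-)$ also contains $(a^+,b^-)$, so $F(a^+\cap b^-)=0$. With $\gamma(-1,1)=0$ we have $a^+\cap b^-=\gamma^M(a,b)$. By Lemma~\ref{lem:count}, the rectangle contains at most $3^M\nu(F)$ of these pairs, which proves \eqref{eq:and}.

Now choose $z\in f^{-1}(0)$ with $\Cert_0(f,z)\ge N/2$, and put $f_z(w)=f(z\oplus w)$. By \eqref{eq:null}, the null sets of $f_z$ have size at most $N/2$. Let $\pi:[N]\times[2]\to[N]$ be the projection, and define $F(J)=f_z(\pi(J))$ for $J\subseteq[N]\times[2]$. In the $u$th copy of the gadget, fix $x_0=z_u$ and $y_0=0$. This exhibits $F\circ\AND^{2N}$ as a submatrix of $f\circ g^N$.

If $J$ is null for $F$, then $\pi(J)$ is null for $f_z$, since every subset of $\pi(J)$ is the projection of a subset of $J$. When $J$ contains each element independently with probability $1/3$, its projection contains each element independently with probability $5/9$. By \eqref{eq:hoeffding},
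\[
\nu(F)\le\Pr[\Bin(N,5/9)\le N/2]\le e^{-N/162},
\]
and \eqref{eq:and} finishes the proof.
\end{proof}

\begin{remark}[General functions]
\citet{Pab26} asks whether constant-gadget lifting extends to all functions. The proof above gives a partial answer. Let $C=\Cert_0(f)\ge1$, and take $g(x,y)=x_0\oplus(x_1y_1\vee\dots\vee x_ky_k)$. The projection of a null set must miss $C$ coordinates, and it misses each independently with probability $(2/3)^k$. So $\nu(F)\le\binom NC(2/3)^{kC}$, and
\[
\log_2\Cov_0(f\circ g^N)\ge kC/3\qquad\text{whenever }k\ge4\log_2(eN/C).
\]
The gadget has constant size whenever $C=\Omega(N)$. We do not obtain a constant size when $C=o(N)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:ass}}
\label{sec:ass}

\ThmASS*

\begin{proof}
Take $f$ from Theorem~\ref{thm:dnf}, with $N=n^2$ variables and an unambiguous DNF of width at most $w=24n$. Discard any unsatisfiable terms. Let $\gamma(s,t)=1$ exactly when $st=-1$; this gadget is symmetric and satisfies \eqref{eq:gadget}. The graph $G$ has vertex set $\Sigma^N$, and
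\[
a\text{ is adjacent to }b\iff f(\gamma^N(a,b))=1 .
\]
There are no loops, since $\gamma^N(a,a)=\emptyset$ and $f(\emptyset)=0$.

\paragraph{Chromatic number.} An independent set avoids $f$, so by Lemma~\ref{lem:count} it has at most $3^N\nu(f)$ vertices. Hence $\chi(G)\ge1/\nu(f)$. Null sets have size less than $N/4$ by \eqref{eq:null}, so \eqref{eq:hoeffding} gives
\[
\nu(f)\le\Pr[\Bin(N,1/3)\le N/4]\le e^{-N/72}.
\]

\paragraph{Biclique partition.} Consider a term, with set of variables $D$, and an unordered pair of strings $\alpha,\beta\in\Sigma^D$ such that $(\gamma(\alpha_u,\beta_u))_{u\in D}$ satisfies the term. Since $f(\emptyset)=0$, we have $\alpha\ne\beta$. The sets
\[
\{a\in\Sigma^N:a|_D=\alpha\}\qquad\text{and}\qquad\{b\in\Sigma^N:b|_D=\beta\}
\]
are therefore the two sides of a biclique of $G$. Each edge $ab$ lies in exactly one such biclique: $\gamma^N(a,b)$ satisfies exactly one term, and then $\{\alpha,\beta\}=\{a|_D,b|_D\}$.

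The terms define disjoint subcubes of density at least $2^{-w}$, so there are at most $2^w$ terms. Each contributes at most $9^w$ bicliques. Hence $\bp(G)\le18^w$.
\end{proof}

\begin{remark}[Explicit graphs]
The same proof applies to the explicit DNF of Remark~\ref{rem:explicit}. For the random set $I$ in the definition of $\nu$, the blocks $I_i$ are independent. Each fails to be fast with probability less than $2^{-n}$, by the calculation \eqref{eq:wait} with $p=1/3$. So $\nu(f)\le2^{-n^2}$, and we get an explicit graph on $3^{12n^3}$ vertices with $\bp(G)\le18^{24n}$ and $\chi(G)\ge2^{n^2}$.
\end{remark}

For completeness, we end with the known reduction to Clique versus Independent Set \citep{HS12,BLT14}.

\begin{proof}[Proof of Corollary~\ref{cor:cis}]
Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be a biclique partition of the graph $G$ from Theorem~\ref{thm:ass}, with $m=2^{O(n)}$. Define $H$ on $[m]$ by joining $p\ne q$ when $X_p\cap X_q\ne\emptyset$. For a vertex $v$ of $G$, the set $K_v=\{p:v\in X_p\}$ is a clique of $H$. The set $J_v=\{p:v\in Y_p\}$ is independent in $H$, since no edge of $G$ lies in two bicliques. Also $K_v\cap J_v=\emptyset$.

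Given a cover of the $0$-entries of $\CIS_H$, color $v$ by a rectangle that contains $(K_v,J_v)$. If $u$ and $v$ receive the same color, then $K_u\cap J_v=K_v\cap J_u=\emptyset$, so no biclique contains $uv$. The coloring is therefore proper, and
\[
\log\Cov_0(\CIS_H)\ge\log\chi(G)=\Omega(n^2)=\Omega(\log^2m).\qedhere
\]
\end{proof}

\end{document}
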